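\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TR}{\mathbb{TR}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Spectral duality for non-geometric sequences\\ in preordered semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

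\begin{document}
\maketitle

\begin{abstract}
Vrana has shown that the approximately geometric sequences in a preordered semiring form a completion, and that the spectrum decides their asymptotic comparison. For semirings with $0\le 1$ we extend the duality to arbitrary sequences of polynomials, of linear degree and with exponentially bounded coefficients, in finitely many approximately geometric sequences. No relation between different terms is assumed. The spectral points decide the comparison up to a catalyst. Without a catalyst, their role passes to the Lipschitz functions whose gradients lie, in the viscosity sense, in the cone over the spectrum. We prove that the resulting criterion yields exactly the comparisons that can be inferred from the spectrum. We deduce a G\"artner--Ellis theorem for semirings, and we identify the completion with the semiring of subharmonic functions on the spectrum.

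Applications include an explicit description of the completed semiring of graphs and the strong converse exponent for composite, time-inhomogeneous Markov hypotheses.
\end{abstract}

\section{Introduction}

Strassen's theory of asymptotic spectra \cite{strassen,wz} turns the comparison of large powers in a preordered semiring into a comparison of numbers. Under suitable hypotheses, $y^n\le 2^{o(n)}z^n$ holds exactly when $\phi(y)\le\phi(z)$ for every monotone homomorphism $\phi$ into the nonnegative reals. The theory was created for tensors, and it also governs the Shannon capacity of graphs \cite{zuiddam}. Fritz's extensions \cite{fritz1,fritz2}, which add tropical homomorphisms and derivations to the spectrum, cover semirings that arise in statistics.

Vrana \cite{vrana} has recently taken the theory beyond powers. He calls a sequence approximately geometric if $a_{n_1+\dots+n_t}$ and $a_{n_1}\cdots a_{n_t}$ bound each other up to small errors. His main result is that these sequences form a completion $\overline S$ of the semiring $S$, and that the spectrum of $S$ still characterizes their order \cite[Theorems 3.5 and 4.1]{vrana}.

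Approximate multiplicativity is, however, easily lost. A mixture of two memoryless sources leads to a sequence like $y^n+z^n$. A source whose law changes in time need not have growth rates at all. One may also keep only some terms of $(y+z)^n$, chosen differently for each $n$. For such sequences the duality theorem is false as it stands, already for a direct sum of three matrix multiplication tensors (Example~\ref{ex:slicerank}). We determine what the spectrum does say about them. We also determine which functions on the spectrum come from elements of $\overline S$.

The main idea is to regard the cost of obtaining a monomial from $b_n$ as a function of its exponent vector. Strassen's theorem, applied on small scales, forces the gradient of this function into the cone over the spectrum. The shape of the spectrum therefore matters. A link between this shape and the comparison of monomials with sums goes back to Strassen \cite{strassen}, and was developed by Wigderson and Zuiddam \cite{wz} and by Vrana and Zuiddam \cite{vz}. Those works use properties of a semiring to prove convexity or connectedness of its spectrum. We go in the other direction, from an arbitrary spectrum to inequalities in the semiring. Our analytic tools are the test functions of Crandall and Lions \cite{crandalllions} and the mean value inequality of Clarke and Ledyaev \cite{clarkeledyaev}.

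\subsection{Results}

Except in Section~\ref{sec:nonpositive} we assume $0\le 1$. This covers Strassen preorders and the semiring used for hypothesis testing in \cite{vrana}.

\begin{itemize}
\item We introduce \emph{polynomial sequences}, whose $n$th term is an arbitrary sum of monomials of degree $O(n)$ in finitely many approximately geometric sequences. The rescaled exponents form the \emph{Newton sets}. Every sequence of at most exponential growth in a finitely generated semiring of tensors or graphs is polynomial. Approximately geometric sequences correspond to a constant Newton set with one point. (Section~\ref{sec:polynomial})

\item We define \emph{spectral functions} by a local condition on their gradients. The linear ones are the multiples of spectral points. (Section~\ref{sec:functions})

\item Our main result, Theorem~\ref{thm:main}, is that polynomial sequences with Newton sets $A_n$ and $B_n$ satisfy $a\lesssim b$ whenever $\max_{A_n}\nu\le\max_{B_n}\nu+o(1)$ for every spectral function $\nu$. This is optimal for every spectrum: there is always a semiring with the same spectrum on the generators in which the condition is also necessary. (Section~\ref{sec:duality})

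\item The inequalities at the spectral points alone are equivalent to $ac\lesssim bc$ for a polynomial sequence $c$. The catalyst $c$ is not needed if the Newton sets of $b$ are convex, however irregular $a$ is. For tensors, graphs and hypothesis testing, it suffices that they contain the faces of their convex hulls exposed by the spectrum. Analogues of the G\"artner--Ellis theorem and of Fekete's lemma follow. (Section~\ref{sec:duality})

\item We sharpen Vrana's order embedding of $\overline S$ into the functions on the spectrum to an isomorphism: the nonzero elements are exactly the continuous subharmonic functions. (Section~\ref{sec:completion})

\item Without $0\le 1$ the main theorem fails. In the setting of \cite{fritz2} we show instead that Vrana's duality needs only one of the two defining inequalities for each sequence. We do not describe the completion in that setting. (Section~\ref{sec:nonpositive})

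\item We treat recurrences with variable coefficients, graphs, and hypothesis testing. An example with tensors shows that the restriction to polynomial sequences cannot simply be dropped. (Section~\ref{sec:applications})
\end{itemize}

\subsection{Preliminaries}

Logarithms are to base $2$, and $H$ is the Shannon entropy.

\paragraph{Preordered semirings.}
Semirings are commutative, and their preorders are compatible with both operations. A nonzero $u\ge1$ is \emph{power universal} if for all nonzero $y\le z$ there is an $l\in\N$ with $z\le u^ly$. For sequences, $a\lesssim b$ means that $a_n\le u^{l_n}b_n$ for some $l_n=o(n)$, and $a\approx b$ means $a\lesssim b\lesssim a$. Sequences are multiplied termwise. We put $G(y)=(y^n)_{n\in\N}$ and write $y\lesssim z$ for $G(y)\lesssim G(z)$.

We call $S$ \emph{positive} if $0\le1$ and $S$ has a power universal element $u\not\lesssim1$. The last condition only excludes trivial cases, such as $1\le0$. Outside Section~\ref{sec:nonpositive}, $S$ is positive. Throughout, all sequences have nonzero terms.

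Comparing a nonzero $y$ and $1$ with $y+1$ shows that $y\le u^l$ and $1\le u^ly$ for some $l$. Hence sums and products of nonzero elements are nonzero, we may and do assume $2\le u$, and
\[
\rho(y,z)=\min\{l\in\N\mid y\le u^lz\},\qquad \dist(y,z)=\max\{\rho(y,z),\rho(z,y)\}
\]
are finite for nonzero $y,z$. The function $\rho$ satisfies the triangle inequality, the inequality $\rho(yy',zz')\le\rho(y,z)+\rho(y',z')$, and
\begin{equation}\label{eq:sum}
\max_j\rho(y_j,z)\le\rho(y_1+\dots+y_r,z)\le\max_j\rho(y_j,z)+\lceil\log r\rceil.
\end{equation}
For sequences let $\delta(a,b)=\limsup_n\frac1n\dist(a_n,b_n)$.

\paragraph{The spectrum.}
Let $\TR$ be $\R_{\ge0}$ with the maximum as addition. The \emph{spectrum} $X$ is the set of functions $\chi=\log\phi/\log\phi(u)$ on $S\setminus\{0\}$, where $\phi$ is a monotone homomorphism into $\R_{\ge0}$ or $\TR$ with $\phi(u)>1$. Writing $\hat y(\chi)=\chi(y)$, we have $0\le\hat2\le\hat u=1$ and
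\begin{equation}\label{eq:hat}
\widehat{yz}=\hat y+\hat z,\qquad
\hat y\le\hat z+\rho(y,z),\qquad
\widehat{\textstyle\sum_jy_j}=\max_P\Big(H(P)\hat2+\sum_jP_j\hat y_j\Big),
\end{equation}
where $P$ runs over probability vectors. These closed conditions characterize the elements of $X$, so $X$ is compact in the topology of pointwise convergence.

\begin{theorem}[Strassen \cite{strassen}, Fritz {\cite[Theorem 7.15]{fritz1}}]\label{thm:fritz}
Nonzero elements of a positive semiring satisfy $y\lesssim z$ if and only if $\hat y\le\hat z$ on $X$.
\end{theorem}
In particular, $X$ is not empty.

\paragraph{Approximately geometric sequences.}
Following \cite{vrana}, $a$ is \emph{approximately geometric} if for some $l_n=o(n)$ and all $t\ge1$, $n_1,\dots,n_t\in\N$,
\begin{equation}\label{eq:ag}
\dist(a_{n_1}\cdots a_{n_t},a_{n_1+\dots+n_t})\le l_{n_1}+\dots+l_{n_t}.
\end{equation}
Call $y^{(m)}=(y^{\fl{n/m}})_{n\in\N}$ a \emph{root sequence}. By \cite[Proposition 2.5]{vrana}, condition \eqref{eq:ag} is equivalent to $\inf_m\delta(a,a_m^{(m)})=0$. If $\delta(a,y^{(m)})<\epsilon$, then $\dist(a_M,y^{M/m})\le\epsilon M$ for large multiples $M$ of $m$, and so $\delta(a,a_M^{(M)})<2\epsilon$. Thus the approximately geometric sequences are exactly the $\delta$-limits of root sequences. It follows that $\hat a_n/n$ converges uniformly to a function $\hat a\in C(X)$, the \emph{rate} of $a$.

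The completion $\overline S$ consists of zero and the $\approx$-classes of these sequences, with binomial convolution as sum, the termwise product, and the order $\lesssim$. Vrana's duality theorem for positive semirings states that $a\lesssim b$ if and only if $\hat a\le\hat b$ \cite[Corollary 4.3]{vrana}.

\section{Polynomial sequences}\label{sec:polynomial}

We write $\Omega=\R_{\ge0}^{d+1}$, with basis vectors $e_0,\dots,e_d$ and the Euclidean norm. The letters $A,B,C,K$ denote nonempty compact subsets of $\Omega$, and $\sigma_K(\xi)=\max_{k\in K}\ip k\xi$. Floors of vectors are taken coordinatewise.

\begin{definition}
A \emph{frame} is a tuple $x=(x_0,\dots,x_d)$ of approximately geometric sequences $x_i=(x_{i,n})_{n\in\N}$ with $x_0=G(2)$ and $x_1=G(u)$. For $\alpha\in\N^{d+1}$ and $K\subseteq\Omega$ put
\[
x^\alpha=\prod_{i=0}^dx_{i,\alpha_i},\qquad x[K]_n=\sum_{\alpha\in\{\fl{nk}\,\mid\,k\in K\}}x^\alpha .
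\]
A sequence $a$ is \emph{polynomial}, with \emph{Newton sets} $A_n$, if the $A_n$ are uniformly bounded and $a\approx(x[A_n]_n)_{n\in\N}$. With $\hat x=(\hat x_0,\dots,\hat x_d)$, the \emph{spectral cone} of the frame is
\[
\Xi=\{s\,\hat x(\chi)\mid s\ge0,\ \chi\in X\}\subseteq\R^{d+1}.
\]
We write $m\preceq K$ if $\ip m\xi\le\sigma_K(\xi)$ for all $\xi\in\Xi$. One-point sets are identified with points.
\end{definition}

The cone $\Xi$ is closed but in general not convex. Its elements satisfy $0\le\xi_0\le\xi_1$ and $|\xi|\le c_\Xi\xi_1$ for a constant $c_\Xi$. A frame can be enlarged, the new exponents being zero, so any two polynomial sequences have a common frame.

\begin{example}\label{ex:polynomial}\leavevmode
\begin{enumerate}
\item An approximately geometric sequence, taken as $x_2$, has Newton sets $\{e_2\}$.
\item Let $y_1,\dots,y_r\in S$ be nonzero, and let $p_n\in\N[t_1,\dots,t_r]$ be nonzero polynomials of degree $O(n)$ with coefficients $p_{n,\beta}\le2^{O(n)}$. Then $p_n(y_1,\dots,y_r)$ is polynomial in the frame $(G(2),G(u),G(y_1),\dots,G(y_r))$, with Newton sets $\{\frac1n(\fl{\log p_{n,\beta}},0,\beta)\mid p_{n,\beta}\ne0\}$. This includes all linear recurrences with nonzero terms.
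\item Let $a_n\le2^{O(n)}$ lie in a finitely generated semiring of tensors or graphs. Up to equivalence, we may discard generators equivalent to $0$ or $1$. Each remaining generator is at least $1$ and has a value greater than $1$ under some real monotone homomorphism. Applying these homomorphisms shows that any polynomial expressing $a_n$ satisfies the bounds in (ii).
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:estimates}
For every frame there are $L>0$ and a nondecreasing function $\kappa(s)=o(s)$ with
\begin{align}
\dist(x^\alpha,x^\beta)&\le L|\alpha-\beta|+\kappa(|\alpha|),\label{eq:lipschitz}\\
\dist(x^{\alpha_1}\cdots x^{\alpha_q},x^{\alpha_1+\dots+\alpha_q})&\le\kappa(|\alpha_1|)+\dots+\kappa(|\alpha_q|)\label{eq:product}
\end{align}
for all $\alpha,\beta,\alpha_1,\dots,\alpha_q\in\N^{d+1}$. If $a,b$ have Newton sets $A_n,B_n$, then $ab$ has Newton sets $A_n+B_n$, and uniformly on $X$
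\begin{equation}\label{eq:support}
\tfrac1n\hat a_n=\sigma_{A_n}\circ\hat x+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Choose a nondecreasing $l_n=o(n)$ for which all the $x_i$ satisfy \eqref{eq:ag}, and let $\kappa(s)=(d+1)l_{\lceil s\rceil}$. This gives \eqref{eq:product}. Comparing $x_{i,m+j}$ with $x_{i,m}x_{i,1}^j$ yields $\dist(x_{i,m+j},x_{i,m})\le l_m+j(l_1+\dist(x_{i,1},1))$, which gives \eqref{eq:lipschitz}.

The sums $x[A_n]_nx[B_n]_n$ and $x[A_n+B_n]_n$ have $n^{O(1)}$ terms, and each term of either is within distance $o(n)$ of a term of the other, uniformly. So they are equivalent by \eqref{eq:sum}. Finally, $\hat x_{i,m}=m\hat x_i+o(n)$ uniformly for $m=O(n)$, so \eqref{eq:support} follows from \eqref{eq:hat}.
\end{proof}

Theorem~\ref{thm:fritz} enters the proof of the main theorem only through the next lemma.

\begin{lemma}\label{lem:convex}
If $K$ is convex and $m\in\Omega$ satisfies $m\preceq K$, then $x[m]\lesssim x[K]$.
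\end{lemma}
\begin{proof}
Let $\epsilon>0$, $y=x[m]_M$ and $z=x[K]_M$. For all large $M$ we have $\hat y\le\hat z+\epsilon M$ by \eqref{eq:support}. Fix such an $M$, put $q=\fl{n/M}$ and let $n\to\infty$. Theorem~\ref{thm:fritz} gives $\rho(y^q,z^q)\le q\lceil\epsilon M\rceil+o(n)$.

Let $R$ bound the norm on $K\cup\{m\}$. If $k_1,\dots,k_q\in\Omega$ have norm at most $R$ and average $k$, then $|\sum_j\fl{Mk_j}-\fl{nk}|\le(q+1)\sqrt{d+1}+MR$. By \eqref{eq:lipschitz} and \eqref{eq:product}, uniformly in the $k_j$,
\[
\dist\big(x^{\fl{Mk_1}}\cdots x^{\fl{Mk_q}},x^{\fl{nk}}\big)\le qc_M+o(n),\qquad c_M=\kappa(MR)+L\sqrt{d+1}.
\]
Taking all $k_j=m$ bounds $\rho(x[m]_n,y^q)$. The power $z^q$ is a sum of $r_M^q$ such products with $k_j\in K$, where $r_M=M^{O(1)}$. For these products $k\in K$ by convexity, so $x^{\fl{nk}}\le x[K]_n$. With \eqref{eq:sum} we obtain
\[
\limsup_{n\to\infty}\frac1n\rho(x[m]_n,x[K]_n)\le\frac{\lceil\epsilon M\rceil+2c_M+\log r_M}{M}.
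\]
Now let $M\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Spectral functions}\label{sec:functions}

In this section only the cone $\Xi$ plays a role.

\begin{definition}
A Lipschitz function $\nu:\Omega\to\R$ is a \emph{spectral function} if $\nabla\psi(m)\in\Xi$ whenever $m$ is an interior point of $\Omega$, $\psi$ is continuously differentiable near $m$, and $\nu-\psi$ has a local maximum at $m$.
\end{definition}

In the language of \cite{crandalllions}, $\nu$ is a viscosity subsolution of the inclusion $\nabla\nu\in\Xi$.

\begin{example}
The linear function $\ip\cdot\xi$ is spectral if and only if $\xi\in\Xi$. A maximum of finitely many spectral functions is spectral. If $Z\subseteq\Xi$ is compact and convex, then the concave function $k\mapsto\min_{\xi\in Z}\ip{k-m}\xi$ is spectral, since its supergradients lie in $Z$.
\end{example}

The next lemma is a version of the multidirectional mean value inequality \cite{clarkeledyaev}. We prove it in the form that we need.

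\begin{lemma}\label{lem:meanvalue}
Let $\nu$ be a spectral function, $m\in\Omega$, $K$ convex, $\lambda\in\R$ and $\gamma>0$. There are $t\in[0,1]$, $k\in K$ and $\eta\in\Xi$ such that
\begin{enumerate}
\item $\ip k\eta=\sigma_K(\eta)$;
\item $\ip{k-m}\eta+\lambda$ is at most $0$ if $t<1$, and at least $0$ if $t>0$;
\item $\nu((1-t)m+tk)+\lambda t+\gamma\ge\max\{\nu(m),\max_K\nu+\lambda\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell>0$ be a Lipschitz constant of $\nu$. For $\epsilon>0$ put
\[
y(t,k)=(1-t)m+tk+3\ell\epsilon(1,\dots,1),\qquad
\Psi(z,t,k)=\nu(z)-\frac{|z-y(t,k)|^2}{2\epsilon}+\lambda t.
\]
Since $\nu$ grows at most linearly, $\Psi$ attains its maximum on $\Omega\times[0,1]\times K$ at some $(z,t,k)$. Write $y=y(t,k)$. From $\Psi(z,t,k)\ge\Psi(y,t,k)$ we get $|z-y|\le2\ell\epsilon$. Hence $z$ is an interior point, and $\eta=(z-y)/\epsilon$ lies in $\Xi$.

The gradient of $\Psi$ in $k$ is $t\eta$, so (i) holds if $t>0$. If $t=0$, then neither $y$ nor $\Psi$ depends on $k$, and we choose $k$ so that (i) holds. The derivative of $\Psi$ in $t$ is $\ip{k-m}\eta+\lambda$, which gives (ii). Comparison with the points $(y(0,k'),0,k')$ and $(y(1,k'),1,k')$, $k'\in K$, gives (iii) with $O(\epsilon)$ in place of $\gamma$. It remains to take $\epsilon$ small.
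\end{proof}

\begin{proposition}\label{prop:localglobal}
A Lipschitz function $\nu:\Omega\to\R$ is spectral if and only if
\begin{equation}\label{eq:global}
\nu(m)\le\max_K\nu\qquad\text{for all $m\in\Omega$ and all convex $K$ with $m\preceq K$}.
\end{equation}
In particular, spectral functions are monotone with respect to $\preceq$.
\end{proposition}
\begin{proof}
Let $\nu$ be spectral and $m\preceq K$. Apply Lemma~\ref{lem:meanvalue} with $\lambda=\gamma$. By (i) we have $\ip{k-m}\eta\ge0$, so (ii) forces $t=1$. Then (iii) gives $\nu(m)\le\max_K\nu+2\gamma$, and $\gamma$ is arbitrary.

Conversely, assume \eqref{eq:global}, and suppose that $\nu-\psi$ has a local maximum at an interior point $m$ with $\eta=\nabla\psi(m)\notin\Xi$. Put $e=\eta/|\eta|$. Since $\Xi$ is a closed cone, there is a $c\in(0,1)$ with $\ip e\xi\le c|\xi|$ on $\Xi$. For small $s>0$ let $K\subseteq\Omega$ be the ball with centre $m-se$ and radius $cs$. For $\xi\in\Xi$ we have
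\[
\sigma_K(\xi)=\ip m\xi-s\ip e\xi+cs|\xi|\ge\ip m\xi,
\]
so $m\preceq K$. However, $\max_K\nu\le\nu(m)-(1-c)s|\eta|+o(s)<\nu(m)$ for small $s$, a contradiction.
\end{proof}

\begin{definition}
A set $B$ is \emph{spectrally convex} if it contains every $k\in\conv B$ that satisfies $\ip k\eta=\sigma_B(\eta)$ for some $\eta\in\Xi\setminus\{0\}$.
\end{definition}

This is much weaker than convexity. For instance, a two-point set is spectrally convex as soon as no nonzero vector of $\Xi$ is orthogonal to the difference of its points.

\begin{proposition}\label{prop:faces}
Let $B$ be spectrally convex, and suppose that some $m\in\Omega$ satisfies $m\preceq k$ for all $k\in B$. Then $\max_{\conv B}\nu=\max_B\nu$ for every spectral function $\nu$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:meanvalue} with $K=\conv B$ and $\lambda=-\gamma$. If $t>0$, then $\eta\ne0$ by (ii), so $k\in B$ by (i). In this case $(1-t)m+tk\preceq k$. If $t=0$, then $(1-t)m+tk=m$ lies below every point of $B$. In both cases monotonicity gives $\nu((1-t)m+tk)\le\max_B\nu$. By (iii), $\max_K\nu\le\max_B\nu+2\gamma$.
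\end{proof}

\section{Duality}\label{sec:duality}

For polynomial sequences $a,b$ with Newton sets $A_n,B_n$ we consider a linear and a nonlinear condition:
\begin{align}
&\hat a_n(\chi)\le\hat b_n(\chi)+o(n)&&\text{for every }\chi\in X,\tag{L}\label{eq:L}\\
&\max_{A_n}\nu\le\max_{B_n}\nu+o(1)&&\text{for every spectral function }\nu.\tag{N}\label{eq:N}
\end{align}
The error terms may depend on $\chi$ and $\nu$. By \eqref{eq:support}, condition \eqref{eq:L} is the restriction of \eqref{eq:N} to linear functions. It is clearly necessary for $a\lesssim b$.

\begin{theorem}\label{thm:main}
Let $x$ be a frame in a positive semiring $S$, with spectral cone $\Xi$.
\begin{enumerate}
\item If two polynomial sequences in this frame satisfy \eqref{eq:N}, then $a\lesssim b$.
\item There is a preorder that makes $T=\N[t_1,\dots,t_d]$ a positive semiring with power universal element $t_1\ge2$, such that the frame $t=(G(2),G(t_1),\dots,G(t_d))$ has spectral cone $\Xi$, and polynomial sequences in this frame satisfy $a\lesssim b$ if and only if \eqref{eq:N} holds. If $u=2$ in $S$, then $2$ is also power universal in $T$.
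\end{enumerate}
Consequently, \eqref{eq:N} holds if and only if the sequences with Newton sets $A_n$ and $B_n$ satisfy $a\lesssim b$ in every positive semiring and every frame with spectral cone $\Xi$.
\end{theorem}

\begin{proof}[Proof of (i)]
Suppose that $a\not\lesssim b$. Choose a free ultrafilter $\omega$ on $\N$ with $\lim_\omega\frac1n\rho(a_n,b_n)>0$, and define
\[
\nu_n(k)=\tfrac1n\rho(x^{\fl{nk}},b_n),\qquad\nu(k)=\lim_\omega\nu_n(k).
\]
By \eqref{eq:lipschitz}, on each bounded set the $\nu_n$ are uniformly bounded and satisfy $|\nu_n(k)-\nu_n(k')|\le L|k-k'|+o(1)$ uniformly. Hence $\nu$ is $L$-Lipschitz, and the convergence along $\omega$ is uniform on bounded sets. A polynomial sequence $c$ with Newton sets $C_n$ is equivalent to a sum of $n^{O(1)}$ monomials, so \eqref{eq:sum} gives
\begin{equation}\label{eq:cost}
\lim_\omega\tfrac1n\rho(c_n,b_n)=\lim_\omega\max_{C_n}\nu.
\end{equation}
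If $K$ is convex and $m\preceq K$, then $x[m]\lesssim x[K]$ by Lemma~\ref{lem:convex}, and \eqref{eq:cost} yields $\nu(m)\le\max_K\nu$. Thus $\nu$ is spectral by Proposition~\ref{prop:localglobal}. Taking $c=a$ and $c=b$ in \eqref{eq:cost} gives $\lim_\omega\max_{A_n}\nu>0=\lim_\omega\max_{B_n}\nu$, so \eqref{eq:N} fails.
\end{proof}

\begin{proof}[Proof of (ii)]
Write vectors as $\xi=(\xi_0,\xi')$ and elements of $T$ as $p=\sum_{\beta\in\N^d}p_\beta t^\beta$. For $\xi\in\Xi$ put
\[
E_\xi(p)=\xi_0\log\sum_\beta p_\beta2^{\ip\beta{\xi'}/\xi_0}\quad(\xi_0>0),\qquad
E_\xi(p)=\max_{p_\beta\ne0}\ip\beta{\xi'}\quad(\xi_0=0),
\]
with $E_\xi(0)=-\infty$. These are rescaled logarithms of homomorphisms into $\R_{\ge0}$ or $\TR$. Hence the relation $p\trianglelefteq q$, defined by $E_\xi(p)\le E_\xi(q)$ for all $\xi\in\Xi$, is a semiring preorder. We construct a smaller preorder whose asymptotic preorder is $\trianglelefteq$.

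\emph{The preorder.} Let $\mathcal U$ be the family of closed sets $U\subseteq\Omega$ that meet every convex $K$ for which $m\preceq K$ holds with some $m\in U$. These sets are upward closed for $\preceq$. For $U\in\mathcal U$ define
\[
w_U(\beta)=\max\{2^{-s}\mid s\ge0,\ (s,\beta)\in U\},\qquad
W_U(p)=\min\Big\{1,\sum_\beta p_\beta w_U(\beta)\Big\},
\]
where an empty maximum is $0$. Since $\xi_0\ge0$ on $\Xi$, for all $s\ge0$ we have
\begin{equation}\label{eq:weight}
(s,\beta)\in U\iff2^sw_U(\beta)\ge1.
\end{equation}
Let $p\le q$ mean that $p\trianglelefteq q$ and $W_U(p)\le W_U(q)$ for all $U\in\mathcal U$. This is compatible with addition, because $W_U(p+r)=\min\{1,W_U(p)+W_U(r)\}$. It is then compatible with multiplication, because $W_U(t^\beta p)=W_{U'}(p)$ for the set $U'=\{k\in\Omega\mid k+(0,\beta)\in U\}\in\mathcal U$.

Clearly $0\le1$. Since $0\le\xi_0\le\xi_1$ on $\Xi$, we have $2\trianglelefteq t_1$ and $se_0\preceq\max\{s-1,0\}e_0+e_1$. The latter gives $W_U(2)\le W_U(t_1)$, so $2\le t_1$. If $u=2$ in $S$, then $\xi_0=\xi_1$ on $\Xi$, and $se_0+e_1\preceq(s+1)e_0$ similarly gives $t_1\le2$.

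\emph{The asymptotic preorder.} We claim that for nonzero $p\trianglelefteq q$ there are $l_N=o(N)$ such that
\begin{equation}\label{eq:claim}
p^N\le t_1^{l_N}q^N\qquad\text{for all }N\ge1.
\end{equation}
Only the inequalities for the $W_U$ need proof. Write $q=\sum_jt^{\beta_j}$, with repetitions, and let
\[
K_q=\Big\{\Big(\tau,\sum_jP_j\beta_j\Big)\Bigm|P\text{ a probability vector},\ 0\le\tau\le H(P)\Big\}.
\]
This set is compact and convex, and $E_\xi(q)=\sigma_{K_q}(\xi)$ by the variational formula used in \eqref{eq:hat}.

Suppose that $W_U(p^N)=2^{-s}$ with $0\le s<\infty$. The polynomial $p^N$ has $r_N=N^{O(1)}$ distinct monomials, so one of its terms $ct^\alpha$ satisfies $r_Nc\,w_U(\alpha)\ge2^{-s}$. By \eqref{eq:weight}, $(s+\log r_N+\log c,\alpha)\in U$. Moreover, $E_\xi(ct^\alpha)\le NE_\xi(p)\le NE_\xi(q)$, which says that $(\log c,\alpha)\preceq NK_q$. Therefore $U$ meets $(s+\log r_N)e_0+NK_q$, and for some $P$ it contains the point
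\[
k=\Big(s+\log r_N+NH(P),\ N\sum_jP_j\beta_j\Big).
\]
Round the numbers $NP_j$ to natural numbers $N_j$ with sum $N$. Let $\beta=\sum_jN_j\beta_j$, and let $c'=N!/\prod_jN_j!$. The coefficient of $t^\beta$ in $q^N$ is at least $c'$, and $\log c'=NH(P)+o(N)$ uniformly in $P$. So $k'=(s+\log c',\beta)$ satisfies $c_\Xi|k-k'|\le l_N$ for natural numbers $l_N=o(N)$ that do not depend on $U$, $s$ or $P$. Hence $k\preceq k'+l_Ne_1$, and the latter point lies in $U$. By \eqref{eq:weight}, $W_U(t_1^{l_N}q^N)\ge2^{-s}$. This proves \eqref{eq:claim}.

Any two nonzero polynomials satisfy $p\trianglelefteq t_1^jq$ for some $j$. The case $N=1$ of \eqref{eq:claim} therefore shows that $t_1$ is power universal.

\emph{The spectral cone.} For $\xi\in\Xi$ with $\xi_1=1$, the function $E_\xi$ is a point of the spectrum of $T$. So $T$ is positive, and its spectral cone contains $\Xi$. Conversely, let $\chi$ be in the spectrum of $T$ and $\eta=(\chi(2),\chi(t_1),\dots,\chi(t_d))$. If $m\preceq K$, then $t[m]_M\trianglelefteq t_1^j\,t[K]_M$ for all $M$, with a fixed $j$ that absorbs the rounding. By \eqref{eq:claim}, $\chi(t[m]_M)\le j+\chi(t[K]_M)$. Dividing by $M$ and letting $M\to\infty$ gives $\ip m\eta\le\sigma_K(\eta)$. Thus $\ip\cdot\eta$ satisfies \eqref{eq:global}, and $\eta\in\Xi$ by Proposition~\ref{prop:localglobal}.

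\emph{Necessity of \eqref{eq:N}.} Suppose that $t[A_n]_n\le t_1^{l_n}t[B_n]_n$ with $l_n=o(n)$. Let $\nu$ be spectral and let $m_n$ maximize it on $A_n$. By Proposition~\ref{prop:localglobal}, the set
\[
U=\{k\in\Omega\mid\nu(k/n)\ge\nu(\fl{nm_n}/n)\}
\]
belongs to $\mathcal U$. It contains $\fl{nm_n}$, so $W_U(t[A_n]_n)=1$, and hence $W_U(t_1^{l_n}t[B_n]_n)=1$. If $r_n=n^{O(1)}$ is the number of terms in the definition of $t[B_n]_n$, one of them contributes at least $1/r_n$. By \eqref{eq:weight}, some $k_n\in B_n$ satisfies $\fl{nk_n}+(\log r_n)e_0+l_ne_1\in U$. As $\nu$ is Lipschitz, $\nu(m_n)\le\nu(k_n)+o(1)$. Sufficiency is part (i).
\end{proof}

\begin{remark}
The semiring $(T,\trianglelefteq)$ has the same spectrum as $(T,\le)$. In it \eqref{eq:L} already implies $a\lesssim b$, since the functions $\sigma_{A_n}$ and $\sigma_{B_n}$ are equicontinuous. Conditions \eqref{eq:L} and \eqref{eq:N} differ in general (Example~\ref{ex:slicerank}). So no condition on the spectral cone and the Newton sets can be both necessary and sufficient in every semiring.
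\end{remark}

We turn to the question of when the linear condition suffices.

\begin{definition}
A sequence $b$ is \emph{spectrally exact} if the following holds for every polynomial sequence $a$ and every $\epsilon\ge0$: if $\hat a_n(\chi)\le\hat b_n(\chi)+\epsilon n+o(n)$ for each $\chi\in X$, then $\rho(a_n,b_n)\le\epsilon n+o(n)$.
\end{definition}

For such $b$, condition \eqref{eq:L} is equivalent to $a\lesssim b$. By \eqref{eq:hat} and the triangle inequality, a $\delta$-limit of spectrally exact sequences is spectrally exact. A \emph{limit set} of $(B_n)$ is the Hausdorff limit of a subsequence.

\begin{theorem}\label{thm:linear}
Let $b$ be a polynomial sequence with Newton sets $B_n$.
\begin{enumerate}
\item If all limit sets of $(B_n)$ are convex, then $b$ is spectrally exact. If every nonzero element of $S$ is at least $1$, or if $u$ is invertible, then it suffices that they are spectrally convex.
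\item There is a polynomial sequence $c$ such that, for every polynomial sequence $a$, condition \eqref{eq:L} is equivalent to $ac\lesssim bc$.
\item The sequence $b$ is approximately geometric if and only if it is spectrally exact and $\hat b_n/n$ converges pointwise on $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Enlarging the frame does not affect the hypotheses. Neither does multiplying $b_n$ by $u^{\fl{\epsilon n}}$, which translates the Newton sets. So it suffices to derive \eqref{eq:N} from \eqref{eq:L} in a common frame, and we may do so along a subsequence on which $A_n\to A$ and $B_n\to B$. By \eqref{eq:L} and \eqref{eq:support}, every $m\in A$ satisfies $m\preceq\conv B$. Hence $\max_A\nu\le\max_{\conv B}\nu$ for every spectral $\nu$, which settles the convex case.

In the other cases Proposition~\ref{prop:faces} finishes the proof, once we have a lower bound for $B$ in $\Omega$. If all nonzero elements are at least $1$, then $0$ is one. If $u$ is invertible, we include $G(u^{-1})$ in the frame and take a large multiple of its basis vector.

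(ii) Let $c$ have Newton sets $(d+1)\conv B_n$. By Carath\'eodory's theorem, each point of $\conv B_n$ is a convex combination of $d+2$ points of $B_n$, one of which has weight at least $1/(d+2)$. Therefore $B_n+(d+1)\conv B_n=(d+2)\conv B_n$. Thus $bc$ has convex Newton sets, and (i) applies. Condition \eqref{eq:L} is the same for $(a,b)$ and for $(ac,bc)$.

(iii) Necessity follows from (i) and Example~\ref{ex:polynomial}(i). Conversely, if $\hat b_n/n\to F$ pointwise, then the convergence is uniform by \eqref{eq:support} and equicontinuity. Both $b$ and the root sequence $b_M^{(M)}$ are polynomial and spectrally exact. Hence $\delta(b,b_M^{(M)})\le\|F-\hat b_M/M\|_\infty$, which tends to $0$.
\end{proof}

Vrana's duality theorem for positive semirings is the case of (i) in which both sequences have constant one-point Newton sets. If the rates $\hat b_n/n$ converge, then (iii) applies to $c$ and $bc$. Every polynomial sequence with convergent rates is in this sense a quotient of two approximately geometric ones.

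The next corollary is modelled on the theorem of G\"artner and Ellis \cite{gartner,ellis}. Differentiability is required only on the spectrum, and not on its convex hull.

\begin{corollary}
Suppose that $u=2$ and that every nonzero element is at least $1$, as for tensors and graphs. Let $y_j$ and $p_n$ be as in Example~\ref{ex:polynomial}(ii), and let $\Delta=\{(\chi(y_1),\dots,\chi(y_r))\mid\chi\in X\}$. Suppose that
\[
\Lambda(\theta)=\lim_{n\to\infty}\tfrac1n\log p_n(2^{\theta_1},\dots,2^{\theta_r})
\]
exists in a neighbourhood of $\Delta$ and is differentiable at each point of $\Delta$. Then $(p_n(y_1,\dots,y_r))_{n\in\N}$ is approximately geometric.
\end{corollary}
\begin{proof}
The spectral cone consists of the nonnegative multiples of $(1,1,\theta)$, $\theta\in\Delta$. Each limit set $B$ satisfies $\sigma_B(1,1,\theta)=\Lambda(\theta)$ near $\Delta$. Suppose that $(k_0,0,k')\in\conv B$ attains this maximum at some $\theta\in\Delta$. Then $k'$ is a subgradient of $\Lambda$ at $\theta$, so $k'=\nabla\Lambda(\theta)$ and $k_0=\Lambda(\theta)-\ip{k'}\theta$. The maximizer is thus unique, and so it lies in $B$. Parts (i) and (iii) of Theorem~\ref{thm:linear} apply.
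\end{proof}

\begin{corollary}
A polynomial sequence that satisfies $b_mb_n\le b_{m+n}$ for all $m,n$ is approximately geometric.
\end{corollary}
\begin{proof}
By Fekete's lemma, $\hat b_n/n$ converges pointwise to some $F$, and as above the convergence is uniform. Let $g=b_M^{(M)}$. Supermultiplicativity gives $g\lesssim b$. Since $g$ is spectrally exact, $\delta(b,g)\le\|F-\hat b_M/M\|_\infty$, which tends to $0$.
\end{proof}

\begin{example}
Suppose that all nonzero elements are at least $1$ or that $u$ is invertible. If $\hat y(\chi)\ne\hat z(\chi)$ for every $\chi$, then Theorem~\ref{thm:linear} shows that $(y^n+z^n)_{n\in\N}$ is approximately geometric and equivalent to $(\sum_jy^jz^{n-j})_{n\in\N}$. This holds even when $\hat y-\hat z$ takes both signs, so that neither summand dominates the other.
\end{example}

\section{The completion}\label{sec:completion}

We borrow the following terminology from the theory of uniform algebras \cite{gamelinsibony}.

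\begin{definition}
A \emph{Jensen measure} for $\chi\in X$ is a positive Radon measure $\mu$ on $X$ such that $\hat y(\chi)\le\int\hat y\,d\mu$ for all nonzero $y\in S$. A function $F\in C(X)$ is \emph{subharmonic} if $F(\chi)\le\int F\,d\mu$ for every $\chi$ and every Jensen measure $\mu$ for $\chi$.
\end{definition}

\begin{theorem}\label{thm:completion}
The map $a\mapsto\hat a$ is an order isomorphism from $\overline S\setminus\{0\}$ onto the set of subharmonic functions on $X$. It takes the product to $\hat a+\hat b$ and the sum to
\[
\max_{0\le p\le1}\big(p\hat a+(1-p)\hat b+H(p,1-p)\hat2\big).
\]
In particular, any two elements of $\overline S$ have a least upper bound.
\end{theorem}
\begin{proof}
The map is an order embedding by Vrana's duality theorem. The formula for the product is clear. The formula for the sum follows by applying \eqref{eq:hat} to the $n+1$ terms $\binom nja_jb_{n-j}$. It remains to find the image.

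Let $\mathcal C$ be the uniform closure of $\{\hat y/m\mid y\ne0,\ m\ge1\}$. All rates lie in $\mathcal C$. Conversely, given $F\in\mathcal C$, choose root sequences $g^1,g^2,\dots$ such that the rate of $g^j$ is within $2^{-j}$ of $F$. Root sequences are spectrally exact, so $\delta(g^i,g^j)\le2^{1-i}$ for $i\le j$. Choose $N_1<N_2<\cdots$ such that $\dist(g^i_n,g^j_n)\le2^{2-i}n$ whenever $i\le j$ and $n\ge N_j$. Put $a_n=g^j_n$ for $N_j\le n<N_{j+1}$, and $a_n=1$ for $n<N_1$. Then $\delta(a,g^i)\le2^{2-i}$, so $a$ is approximately geometric with rate $F$. Thus the image is $\mathcal C$.

The set $\mathcal C$ is a closed convex cone of subharmonic functions. It is closed under maxima, because $\widehat{y^{nj}+z^{mj}}/(mnj)$ converges uniformly to $\max\{\hat y/m,\hat z/n\}$ as $j\to\infty$. The rest is the Choquet--Deny theorem on such cones \cite{choquetdeny}, whose proof we include.

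Let $F$ be subharmonic, $\epsilon>0$ and $\chi\in X$. We claim that some $f\in\mathcal C$ satisfies $f<F+\epsilon$ on $X$ and $f(\chi)>F(\chi)-\epsilon$. Otherwise, the cone $\{(f,-f(\chi))\mid f\in\mathcal C\}\subseteq C(X)\times\R$ is disjoint from the open convex set $\{(g,s)\mid g<F+\epsilon,\ s<\epsilon-F(\chi)\}$. That set is downward closed, so separation gives a measure $\mu\ge0$ and a number $c\ge0$, not both zero, with
\[
\int f\,d\mu-cf(\chi)\ge0\ge\int F\,d\mu-cF(\chi)+\epsilon(\mu(X)+c)\qquad(f\in\mathcal C).
\]
Adding the unit mass at $\chi$ to $\mu$ and dividing by $c+1$ produces a Jensen measure for $\chi$ whose inequality $F$ violates. This proves the claim.

By compactness, finitely many of the open sets $\{f>F-\epsilon\}$ obtained in this way cover $X$. The maximum of the corresponding functions lies in $\mathcal C$ and is within $\epsilon$ of $F$. Hence $F\in\mathcal C$.
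\end{proof}

\section{Semirings without positivity}\label{sec:nonpositive}

Vrana also proves duality in the following setting \cite[Corollary 4.4]{vrana}. Let $\sim$ be the equivalence relation generated by $\le$. Call $S$ \emph{normed} if it has a power universal element $u$ and a surjective homomorphism $\|\cdot\|:S\to\R_{>0}^r\cup\{0\}$ with trivial kernel such that $y\le z\Rightarrow\|y\|=\|z\|\Rightarrow y\sim z$.

The spectrum $X$ now consists of two kinds of functions. The first are $\log\phi/\log\phi(u)$, for nondegenerate monotone homomorphisms $\phi$ with trivial kernel into $\R_{\ge0}$, $\TR$ or their opposites. The second are $D/\|\cdot\|_i$, for monotone derivations $D$ at $\|\cdot\|_i$ with $D(u)=1$. Each $\chi\in X$ is monotone, turns products into sums, and has $\chi(u)=1$.

Fritz proves that $X$ is compact in the weakest topology making $\hat y-\hat z$ continuous for all nonzero $y\sim z$, and that such a pair satisfies $y\lesssim z$ if and only if $\hat y\le\hat z$ \cite[Proposition 8.5 and Theorem 8.6]{fritz2}. Also, $\rho(y,z)$ is finite for these pairs.

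Theorems~\ref{thm:main}(i) and~\ref{thm:linear}(i) do not extend to normed semirings.

\begin{example}
Order $\R_{\ge0}[t]$ by the relation $1\le t$, with $u=t$ and $\|p\|=p(1)$. This is stochastic dominance of measures of equal mass \cite{fritz2}. Let
\[
a_n=(2n+1)(1+t+\dots+t^n)^2,\qquad b_n=(n+1)^2(1+t+\dots+t^{2n}).
\]
These polynomials have the same mass, mean and support, and their coefficients are integers of size $n^{O(1)}$. Hence \eqref{eq:L} holds on all of $X$. The Newton sets of both converge to the same segment, so the inequality in \eqref{eq:N} holds for every continuous $\nu$. However, the fraction of the mass in degrees at most $n/2$ tends to $1/8$ for $a_n$, and to $1/4$ for $t^{o(n)}b_n$. Therefore $a\not\lesssim b$.
\end{example}

Half of the hypothesis on each sequence can nevertheless be dropped.

\begin{theorem}
Let $S$ be positive or normed, and let $a_n\sim b_n$ for all $n$. Suppose that for some $l_n=o(n)$ and all $t\ge1$, $n_1,\dots,n_t\in\N$,
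\begin{align*}
a_{n_1+\dots+n_t}&\le u^{l_{n_1}+\dots+l_{n_t}}a_{n_1}\cdots a_{n_t},\\
b_{n_1}\cdots b_{n_t}&\le u^{l_{n_1}+\dots+l_{n_t}}b_{n_1+\dots+n_t}.
\end{align*}
Then $a\lesssim b$ if and only if \eqref{eq:L} holds.
\end{theorem}
\begin{proof}
Necessity is clear. Assume \eqref{eq:L} and let $\epsilon>0$. The functions $f_n=\hat a_n-\hat b_n$ are continuous, and $f_{qm+j}\le q(f_m+2l_m)+f_j+2l_j$. For each $\chi$ there is an $m\ge1$ such that $f_m+2l_m<\epsilon m$ at $\chi$, and hence on a neighbourhood of $\chi$. On this neighbourhood $f_n\le\epsilon n+O(1)$ uniformly.

By compactness, there is an $M\ge1/\epsilon$ with $l_M\le\epsilon M$ and $f_M\le2\epsilon M$ on $X$. Fritz's theorems give $a_M\lesssim u^{\lceil2\epsilon M\rceil}b_M$. For $n=qM+j$ with $0\le j<M$, we pass from $a_n$ to $b_n$ through $a_M^qa_j$ and $b_M^qb_j$, and obtain
\[
\rho(a_n,b_n)\le2ql_M+q\lceil2\epsilon M\rceil+o(n)\le5\epsilon n+o(n).\qedhere
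\]
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Recurrences with variable coefficients}

Powers of a primitive matrix give approximately geometric sequences \cite[Section 5.2]{vrana}. When the matrix varies this is no longer so, but the duality survives.

\begin{proposition}\label{prop:matrices}
Let $b_n=v^TM_1M_2\cdots M_nw$, where the entries of the vectors $v,w$ and of the square matrices $M_j$ belong to a fixed finite set of nonzero elements. Then $b$ is spectrally exact.
\end{proposition}
\begin{proof}
Let $\mathbf 1$ be the vector of ones. There is a constant $c$ that bounds the entrywise distance of $M_j$ from $M_j\mathbf 1\mathbf 1^T$ for all $j$, and of $v$ and $w$ from $\mathbf 1$. Fix $N$, insert $\mathbf 1\mathbf 1^T$ after every $N$th matrix, and replace $v,w$ by $\mathbf 1$. The resulting sequence $b'$ satisfies $\delta(b,b')\le c/N$.

Each $b'_n$ is a product of $O(n)$ scalars $\mathbf 1^TM_{j+1}\cdots M_{j+i}\mathbf 1$ with $0\le i\le N$, and these range over a finite set. So $b'$ is polynomial with one-point Newton sets, and it is spectrally exact by Theorem~\ref{thm:linear}(i). Now let $N\to\infty$.
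\end{proof}

\subsection{Tensors}

Consider complex $3$-tensors under restriction, with unit tensors $\langle r\rangle$ and matrix multiplication tensors $\langle l,m,n\rangle$. The first example shows that the nonlinear spectral functions are needed.

\begin{example}\label{ex:slicerank}
Let $a_n=\langle2^{\fl{n/3}}\rangle$ and $b_n=\langle2^n,1,1\rangle\oplus\langle1,2^n,1\rangle\oplus\langle1,1,2^n\rangle$. Both sequences are polynomial. The product of the three summands is $\langle2,2,2\rangle^{\otimes n}\ge\langle2^n\rangle$, so \eqref{eq:L} holds. Each summand has a one-dimensional factor, so $\langle r\rangle\otimes b_n$ has slice rank at most $3r$. The slice rank of $a_n$ is $2^{\fl{n/3}}$ \cite{tao}. Hence $a\not\lesssim b$, and \eqref{eq:N} fails.
\end{example}

The second example, based on an estimate of Strassen \cite{strassen}, shows that Theorem~\ref{thm:linear}(i) does not extend to all sequences $a$ of exponential growth.

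\begin{example}
Let $N=2^n$. By counting dimensions, there is an $N\times N\times N$ tensor $a_n$ of rank at least $4^n/3$. It is a restriction of each of $\langle N,N,1\rangle$, $\langle1,N,N\rangle$ and $\langle N,1,N\rangle$, whose product is $\langle2,2,2\rangle^{\otimes2n}\le\langle49^n\rangle$. So \eqref{eq:L} holds against the approximately geometric sequence $b_n=\langle\lceil49^{n/3}\rceil\rangle$. Since $49^{1/3}<4$, comparing ranks shows that $a\not\lesssim b$.
\end{example}

\subsection{Graphs}

Let $\mathcal G$ be the semiring of graphs with disjoint union, strong product and the cohomomorphism preorder \cite{zuiddam}, with $u=2$. Here the nonlinear condition is necessary for a natural class of frames. The class includes the sequences of type graphs that represent the elements $G[P]\in\overline{\mathcal G}$ of \cite[Section 5.4]{vrana}.

\begin{proposition}
Suppose that the graphs $x_{i,n}$ in a frame are vertex-transitive and have $2^{O(n)}$ vertices. Then polynomial sequences in this frame satisfy $a\lesssim b$ if and only if \eqref{eq:N} holds.
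\end{proposition}
\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Assume $a\lesssim b$, let $m_n$ maximize a spectral function $\nu$ on $A_n$, and put $J=x^{\fl{nm_n}}$. There is a cohomomorphism from $J$ to $2^{o(n)}x[B_n]_n$. For some $k_n\in B_n$, the set $W$ of vertices sent to the copies of $x^{\fl{nk_n}}$ has density at least $n^{-O(1)}$.

Since $J$ is vertex-transitive, \cite[Lemma 3.1]{vranagraphs} gives $J\le r\cdot J[W]$ with $r=\fl{\frac{|V(J)|}{|W|}\ln|V(J)|}+1=n^{O(1)}$. Hence $\rho(x^{\fl{nm_n}},x^{\fl{nk_n}})=o(n)$. Every limit point $(m,k)$ of $(m_n,k_n)$ therefore satisfies $m\preceq k$, so $\nu(m)\le\nu(k)$. This implies \eqref{eq:N}.
\end{proof}

By \cite[Theorems 1.1 and 1.2]{vranagraphs}, we have $\hat G=\max_P\widehat{G[P]}$, where $P$ runs over distributions on $V(G)$, and the map $\chi\mapsto(\widehat{G[P]}(\chi))_{G,P}$ is a bijection from $X$ onto a convex set. Its coordinates are rates, so it is continuous. Thus $X$ is a compact convex set on which each $\widehat{G[P]}$ is affine.

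\begin{theorem}
The nonzero elements of $\overline{\mathcal G}$ correspond exactly to the continuous convex functions $F$ on $X$ with the following property: if $\lambda\ge1$ and $\chi(G)\le\lambda\chi'(G)$ for all nonempty graphs $G$, then $F(\chi)\le\lambda F(\chi')$.
\end{theorem}
\begin{proof}
The functions $\hat G/m$ have these properties, and so do their uniform limits. Conversely, let $F$ have them, and let $\mu$ be a Jensen measure for $\chi$. Its mass $\lambda$ is at least $1$, since $\hat u=1$. Let $\chi'$ be the barycentre of $\mu/\lambda$. Each $\widehat{G[P]}$ is subharmonic and affine, so $\widehat{G[P]}(\chi)\le\lambda\widehat{G[P]}(\chi')$. Maximizing over $P$ gives $\chi(G)\le\lambda\chi'(G)$. Therefore $F(\chi)\le\lambda F(\chi')\le\int F\,d\mu$ by convexity, and Theorem~\ref{thm:completion} applies.
\end{proof}

\subsection{Hypothesis testing}

Fix finite sets $I$ and $J$. Consider pairs $(P,Q)$ of families $(P_i)_{i\in I}$, $(Q_j)_{j\in J}$ of strictly positive vectors on a common finite set, with direct sum and Kronecker product. Put $(P',Q')\le(P,Q)$ if some substochastic matrix $T$ satisfies $TP_i\ge P'_i$ and $TQ_j\le Q'_j$ for all $i,j$. This is a positive semiring, in which $u$ is the one-point pair with $P_i=2$ and $Q_j=1$.

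For $\alpha>1$, $i\in I$ and a probability vector $\gamma$ on $J$, let
\[
D_{\alpha,i,\gamma}(P,Q)=\frac1{\alpha-1}\log\sum_sP_i(s)^\alpha\prod_{j\in J}Q_j(s)^{(1-\alpha)\gamma_j}.
\]
The spectrum consists of the functions $\frac{\alpha-1}\alpha D_{\alpha,i,\gamma}$ and their limits as $\alpha\to1$ and $\alpha\to\infty$ (see \cite{pvw,bunthvrana} and \cite[Section 5.5]{vrana}).

For a sequence $b_n=(P_n,Q_n)$ of families of probability distributions, the strong converse exponent $R^*(r)$ is the infimum of those $R$ for which there are randomized tests $T_n$ with
\begin{equation}\label{eq:tests}
\min_iT_nP_{i,n}\ge2^{-nR-o(n)},\qquad\max_jT_nQ_{j,n}\le2^{-nr+o(n)}.
\end{equation}
Formulas in terms of R\'enyi divergence rates are known for simple hypotheses under factorization or differentiability assumptions \cite{mosonyiogawa}, and for composite homogeneous Markov hypotheses \cite{vrana}. In the next result the rates need not exist.

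\begin{theorem}
Let $P_{i,n}$ and $Q_{j,n}$ be the laws up to time $n$ of time-inhomogeneous Markov chains on a finite set, whose initial and transition probabilities are bounded below by a positive constant. Then
\[
R^*(r)=\sup_{\alpha>1}\ \sup_{i,\gamma}\ \frac{\alpha-1}\alpha\Big[r-\liminf_{n\to\infty}\frac1nD_{\alpha,i,\gamma}(P_n,Q_n)\Big].
\]
\end{theorem}
\begin{proof}
As in \cite{vrana}, write $b_n=v^TM_1\cdots M_n\mathbf 1$, where the entries are one-point pairs recording the initial and transition probabilities. Round the logarithms of these probabilities to multiples of $\epsilon$. The weight of each path changes by a factor of at most $2^{\epsilon(n+1)}$, so $b$ moves by at most $2\epsilon$ with respect to $\delta$. The rounded sequence is covered by Proposition~\ref{prop:matrices}. Hence $b$ is spectrally exact.

Let $a_n$ be the one-point pair with $P_i=2^{-nR}$ and $Q_j=2^{-nr}$. Tests can be scaled down by a factor $2^{-o(n)}$, so \eqref{eq:tests} is achievable exactly when $a\lesssim b$, that is, when \eqref{eq:L} holds. For $1<\alpha<\infty$, condition \eqref{eq:L} says that $R$ is at least the expression under the suprema. For $\alpha=1$ it says $R\ge0$, which follows from the other inequalities as $\alpha\to1$, because $\frac1nD_{\alpha,i,\gamma}(P_n,Q_n)$ is uniformly bounded. For $\alpha=\infty$ it follows from them because $D_{\alpha,i,\gamma}(P_n,Q_n)$ is nondecreasing in $\alpha$.
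\end{proof}

\end{document}
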